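\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}
\title{Supercritical sharpness for the vacant set of random interlacements on transitive graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set $\V^u$ of random interlacements on a transient graph percolates when the level $u$ is below a threshold $u_*$. On $\mathbb{Z}^d$ it is known that strong connectivity estimates hold for every $u<u_*$. We prove such an estimate on every vertex-transitive graph of exponential growth, amenable or not, unimodular or not. For every $u<u_*$, a finite set $S$ is disconnected from infinity in $\V^u$ with probability at most $\exp(-|S|^{1-o(1)})$, and at most $e^{-c|S|}$ if the graph is nonamenable. The exponent of $|S|$ is optimal, and the second bound characterizes nonamenability. In the nonamenable case we also show that, for any $v>u$, the probability that the cluster of the root has $n$ or more vertices in $\V^v$ but is finite in $\V^u$ decays exponentially in $n$.
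\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite, vertex-transitive and transient graph with a root $o$. The random interlacement $\I^u$ at level $u>0$ is the trace of a Poisson cloud of doubly infinite random walk trajectories. It was constructed in \cite{Sz} for $\mathbb{Z}^d$ and in \cite{Te} for general graphs, and its law is determined by
\begin{equation}\label{eq:law}
\PP[\I^u\cap K=\emptyset]=e^{-u\cdot\capa(K)},\qquad K\subseteq V\text{ finite}.
\end{equation}
The vacant set is $\V^u=V\setminus\I^u$, and its connected components are called clusters. We write $\C^u$ for the cluster of $o$, and ``$S\nleftrightarrow\infty$ in $\V^u$'' if $S$ meets no infinite cluster. The percolation threshold is
\[
u_*=\sup\{u\geq 0:\ \PP[\,|\C^u|=\infty\,]>0\}.
\]

On $\mathbb{Z}^d$, $d\geq3$, we have $0<u_*<\infty$ by \cite{Sz,SS}; a short proof is given in \cite{Ra}. Positivity of $u_*$ is also known for various other graphs \cite{DPR,Te}, for instance for $H\times\mathbb{Z}$ when $H$ is transitive of exponential growth \cite{Te}. These proofs describe $\V^u$ when $u$ is small. \emph{Supercritical sharpness} is the assertion that estimates of the same kind hold for every $u<u_*$. On $\mathbb{Z}^d$ it was established in \cite{DGRST1}. The basic quantity there is the probability that a large set is disconnected, which characterizes the strongly supercritical regime \cite{DGRST2}. These works rely on the geometry of $\mathbb{Z}^d$. Apart from trees, where the cluster of the root can be described explicitly \cite{Te}, we know of no published result of this type for the vacant set on other graphs.

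For Bernoulli percolation, supercritical sharpness was proved on $\mathbb{Z}^d$ in \cite{GM}, on nonamenable transitive graphs in \cite{HH}, and recently on all transitive graphs in \cite{DERST}. These proofs use that the configuration outside an explored cluster is a fresh sample, and that single edges can be opened at a bounded cost. Neither property has a direct analogue for $\V^u$.

\medskip

In this paper we prove the disconnection estimate in the whole supercritical phase for all graphs of \emph{exponential growth}, i.e., those in which balls of radius $r$ have at least $e^{c_0r}$ vertices for some $c_0>0$. Recall that $G$ is \emph{nonamenable} if $\inf|\partial K|/|K|>0$, where $K$ ranges over finite non-empty sets and $\partial K$ is the outer vertex boundary. Nonamenable graphs have exponential growth, and so do many amenable ones, such as the Cayley graphs of lamplighter groups.

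\begin{theorem}\label{thm:main}
Let $G$ have exponential growth and let $0<u<u_*$. For every $\varepsilon>0$ there exists $c>0$ such that every finite $S\subseteq V$ satisfies
\begin{equation}\label{eq:main}
\PP[\,S\nleftrightarrow\infty\text{ in }\V^u\,]\leq\exp\left(-c\,|S|^{1-\varepsilon}\right).
\end{equation}
If $G$ is nonamenable, then this also holds with $\varepsilon=0$.
\end{theorem}

\begin{theorem}\label{thm:tail}
Let $G$ be nonamenable, $0<u<u_*$ and $v>u$. There exists $c>0$ such that
\[
\PP[\,|\C^v|\geq n,\ |\C^u|<\infty\,]\leq e^{-cn},\qquad n\geq1 .
\]
\end{theorem}

Let $p_u=\PP[o\in\I^u]$. By the Harris--FKG inequality \cite{Te}, any $k$ given vertices are all covered by $\I^u$ with probability at least $p_u^k$. Hence the left-hand side of \eqref{eq:main} is at least $p_u^{|S|\wedge|\partial S|}$. So the exponent $1$ is optimal, and \eqref{eq:main} holds with $\varepsilon=0$ if and only if $G$ is nonamenable.

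The theorem also gives many disjoint connections. If $\V^u$ does not contain $k$ disjoint infinite paths from $S$, then by Menger's theorem at most $k$ vertices separate $S$ from infinity in $\V^u$. This has probability at most $p_{v-u}^{-k}\,\PP[S\nleftrightarrow\infty\text{ in }\V^v]$ for any $v\in(u,u_*)$. Thus, after decreasing $c$, there are $c|S|^{1-\varepsilon}$ such paths with probability at least $1-\exp(-c|S|^{1-\varepsilon})$.

We leave open the case $v=u$ of Theorem \ref{thm:tail}, its analogue for amenable graphs, and graphs of subexponential growth. We say nothing about the critical level itself.

\medskip

The proof of Theorem \ref{thm:main} has three parts. It uses no finite-range approximation and never conditions on a cluster.

The first part is a comparison inequality. To show that an increasing event is very unlikely for $\I^u$, it suffices to fix a \emph{typical} configuration at a slightly higher level, and to show that a very sparse cloud of extra trajectories is very unlikely to produce the event.

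In the second part we use this to show that the clusters meeting $S$ are much larger than $S$, with overwhelming probability. We cut the infinite clusters at a higher level into pieces, and we join pieces by short \emph{tunnels}, which open when the trajectories crossing them are removed. The merging argument goes back to \cite{AKS,ABS}. By exponential growth, paths of length $O(\ln\ell)$ leave any set of size $\ell^{O(1)}$. Such a path is covered by a \emph{bounded} number of balls of radius $\sigma\ln\ell$, while a tunnel across one ball costs only a small power of $\ell$ if $\sigma$ is small. Therefore we only need to know that large balls are likely to meet an infinite cluster, without any rate.

In the third part we iterate this growth. The set reached after one step is random, so we replace it by a union of well-separated balls. The number of possible unions is small compared with the bound from the second part. This balance between spread-out skeletons and a large deviation estimate follows the pattern of \cite{Ra}.

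\medskip

Section \ref{sec:prelim} collects notation and basic estimates. The three parts of the proof occupy Sections \ref{sec:comparison}, \ref{sec:growth} and \ref{sec:renorm}. Theorem \ref{thm:tail} is proved in Section \ref{sec:tail}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ has exponential growth. We write $D$ for its degree, $d(\cdot,\cdot)$ for the graph distance, $B(K,\rho)=\{y:d(y,K)\leq\rho\}$ and $b_r=|B(o,r)|$. Thus
\begin{equation}\label{eq:growth}
e^{c_0r}\leq b_r\leq(D+1)^r,\qquad r\in\mathbb{N}.
\end{equation}
The constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $G$, on the levels and on parameters that have been fixed, but never on the set $S$ or on the scales $\ell$ and $n$.

\subsection{Potential theory}

Let $P$ be the transition operator of simple random walk and $g=\sum_{n\geq0}P^n$ its Green function. For a finite set $K$ and $x\in K$, let $e_K(x)$ be the probability that the walk from $x$ never returns to $K$. Then $\capa(K)=\sum_{x\in K}e_K(x)\leq|K|$. We denote by $\Gamma(K)\geq1$ the $\ell^2$ operator norm of the symmetric matrix $(g(x,y))_{x,y\in K}$. It is at most the maximal row sum.

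Exponential growth implies $P^n(x,y)\leq C\exp(-cn^{1/3})$, see \cite[Section 14]{Wo}. Summing this over $n\geq d(x,y)$, and summing $1\wedge C|K|\exp(-cn^{1/3})$ over all $n$, we get
\begin{equation}\label{eq:green}
g(x,y)\leq Ce^{-c\,d(x,y)^{1/3}},\qquad \Gamma(K)\leq\sup_{x\in V}\sum_{y\in K}g(x,y)\leq C\ln^3(e|K|).
\end{equation}
If $G$ is nonamenable, then $P$ has norm $\varrho<1$ on $\ell^2(V)$, see \cite[Section 10]{Wo}. With $\Gamma_*=(1-\varrho)^{-1}$ we then have
\begin{equation}\label{eq:nonamen}
\Gamma(K)\leq\Gamma_*,\qquad\capa(K)\geq|K|/\Gamma_* .
\end{equation}
For the second bound, note that $\phi=ge_K$ equals $1$ on $K$ and that $\capa(K)=\langle\phi,(I-P)\phi\rangle$.

\begin{lemma}\label{lem:sparse}
Let $r\geq1$ and let $X$ be a finite set with pairwise distances greater than $4r$. For $x\in X$ let $\pi_x$ be a geodesic of length at most $r$ starting at $x$, and let $U=\bigcup_{x\in X}\pi_x$. Then
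\[
\Gamma(U)\leq C+Ce^{-cr^{1/3}}\ln^3(e|B(X,2r)|).
\]
\end{lemma}

\begin{proof}
Let $z\in\pi_x$. As $\pi_x$ is a geodesic, \eqref{eq:green} gives $\sum_{y\in\pi_x}g(z,y)\leq C$. If $x'\neq x$, a walk from $z$ enters $B(x',2r)$ at distance at least $r$ from $\pi_{x'}$. Hence
\[
\sum_{y\in\pi_{x'}}g(z,y)\leq C(r+1)e^{-cr^{1/3}}\sum_{y\in B(x',2r)}g(z,y).
\]
The balls $B(x',2r)$ are disjoint, so we can sum over $x'$ and apply \eqref{eq:green}.
\end{proof}

The following definition lets us treat amenable and nonamenable graphs together.

\begin{definition}
Let $a\geq1$, let $S$ be finite and non-empty, and let $\ell\geq2$ be real. The pair $(S,\ell)$ is \emph{$a$-admissible} if $G$ is nonamenable or $|S|\leq\ell^a$.
\end{definition}

\begin{lemma}\label{lem:paths}
There exists $C=C(G,a)$ with the following property. If $(S,\ell)$ is $a$-admissible and $m\geq C\ln\ell$, then there is a measure $\lambda$ of total mass $|S|$ on sequences $(\gamma_0,\dots,\gamma_m)$ with $\gamma_0\in S$ and $d(\gamma_{i-1},\gamma_i)\leq1$ such that
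\begin{align}
\lambda[\gamma_i=y]&\leq1&&\text{for all }0\leq i\leq m,\ y\in V,\label{eq:congestion}\\
\lambda[\gamma_m\in U]&\leq|S|/10&&\text{whenever }|U|\leq\ell|S|.\label{eq:escape}
\end{align}
\end{lemma}

\begin{proof}
We start one random sequence from each $x\in S$ and let $\lambda$ be the sum of their laws. If $G$ is nonamenable we take simple random walk. Then \eqref{eq:congestion} holds since $P$ is symmetric, and $\lambda[\gamma_m\in U]\leq\varrho^m\sqrt{|S||U|}\leq\varrho^m\ell^{1/2}|S|$.

If $G$ is amenable we argue as in \cite{CS,LMS}. Choose a uniform point of $B(x,m)$, walk to it along a uniform geodesic, and stay there. The probability $F(x,y)$ of being at $y$ at step $i$ is invariant under automorphisms. Amenable transitive graphs are unimodular, so the mass transport principle gives $\sum_xF(x,y)=\sum_xF(y,x)=1$; see \cite[Chapter 8]{LP} for both facts. This proves \eqref{eq:congestion}. Finally $\lambda[\gamma_m\in U]\leq|S||U|/b_m\leq|S|\ell^{a+1}e^{-c_0m}$.
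\end{proof}

\subsection{The cloud of trajectories}

By \cite{Te}, $\I^u$ is the union of the ranges of the trajectories in a Poisson process $\omega^u$ with intensity $u\nu$. Here $\nu$ is a $\sigma$-finite measure on doubly infinite paths modulo time-shift. Under $\nu$, the trajectories that meet a finite set $K$ have mass $\capa(K)$, and from their first visit to $K$ they continue as simple random walks.

For $u<v$ we obtain $\omega^v$ from $\omega^u$ by adding an independent copy of $\omega^{v-u}$. Equivalently, we obtain $\omega^u$ by keeping each trajectory of $\omega^v$ independently with probability $u/v$.

The trajectories that meet both $K$ and $K'$ have mass at most $2\sum_{x\in K,y\in K'}g(x,y)$, which tends to zero as the two sets are moved apart. Hence automorphism-invariant events of $\V^u$ have probability $0$ or $1$, and in particular
\begin{equation}\label{eq:input}
\lim_{r\to\infty}\PP[\,B(o,r)\nleftrightarrow\infty\text{ in }\V^u\,]=0,\qquad u<u_* .
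\end{equation}
This is the only information about the supercritical phase that we use.

Let $N_K(w)$ be the number of vertices of $K$ visited by the trajectory $w$.

\begin{lemma}\label{lem:visits}
For any finite $K$, any $\Gamma\geq\Gamma(K)$ and any $\Delta,k\geq0$,
\[
\PP\Big[\sum_{w\in\omega^u}N_K(w)\mathbf{1}[N_K(w)>\Delta]\geq k\Big]\leq\exp\Big(u|K|e^{-\Delta/(6\Gamma)}-\frac{k}{6\Gamma}\Big).
\]
\end{lemma}

\begin{proof}
Listing $j$ visited vertices in the order of their first visits, we get
\[
\int\binom{N_K}{j}\,\mathrm{d}\nu\leq\sum_{x_1,\dots,x_j\in K}g(x_1,x_2)\cdots g(x_{j-1},x_j)\leq|K|\,\Gamma^{j-1},\qquad j\geq1.
\]
Let $\theta=1/(6\Gamma)$. Since $e^{2\theta}\leq1+1/(2\Gamma)$, the binomial theorem gives $\int(e^{2\theta N_K}-1)\,\mathrm{d}\nu\leq|K|$. If $N>\Delta$, then $e^{\theta N}-1\leq e^{-\theta\Delta}(e^{2\theta N}-1)$. By the exponential formula for Poisson processes, the sum $\Sigma$ in the statement satisfies $\EE[e^{\theta\Sigma}]\leq\exp(u|K|e^{-\theta\Delta})$. Now apply Markov's inequality.
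\end{proof}

\subsection{Counting}

We often use the standard bound
\begin{equation}\label{eq:binom}
\sum_{0\leq j\leq q}\binom{k}{j}\leq(ek/q)^q,\qquad 0<q\leq k .
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that each vertex $x$ is given a finite set $\mathcal{N}(x)\ni x$, and write $\mathcal{N}(X)=\bigcup_{x\in X}\mathcal{N}(x)$. Fix a finite set $X_0$ and integers $k\geq q\geq1$. Consider the sets $X$ that can be built from $X_0$ by repeatedly adding to the current set $X'$ a vertex of $\mathcal{N}(X')$. At most $(ek/q)^q$ of them satisfy $|X|=q$ and $|\mathcal{N}(X)|\leq k$.
\end{lemma}

\begin{proof}
Fix an ordering of $V$. List the vertices of $\mathcal{N}(X_0)$ and scan the list. Whenever the scanned vertex $x$ belongs to $X$, append the unlisted vertices of $\mathcal{N}(x)$. The final list contains $X$ and has at most $k$ entries, and $X$ can be recovered from the positions of its elements.
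\end{proof}

\section{A comparison inequality}\label{sec:comparison}

The next proposition converts a statement about typical configurations into a large deviation bound. It is essential that the loss is only logarithmic in $1/\eta$. The proof follows the usual scheme for reverse hypercontractive inequalities \cite{Bo}: a two-point inequality and tensorization.

\begin{proposition}\label{prop:comparison}
Let $0<u<u'$. There exists $C=C(u,u')$ such that the following holds. Let $0<\eta\leq\frac12$ and let $\widetilde{\I}^\eta$ be an interlacement at level $\eta$ independent of $\I^{u'}$. Let $\mathcal{A}$ be an increasing family of subsets of $V$ that depends on finitely many vertices. Then
\begin{equation}\label{eq:comparison}
\EE\Big[\ln\PP\big[\,\I^{u'}\cup\widetilde{\I}^\eta\in\mathcal{A}\ \big|\ \I^{u'}\big]\Big]\geq C\ln(1/\eta)\cdot\ln\PP[\,\I^u\in\mathcal{A}\,].
\end{equation}
\end{proposition}

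\begin{proof}
Let $\delta=1\wedge\frac{u'-u}{2u}$. Take $M=C\ln(1/\eta)$ with $C$ so large that, for all $\eta\leq\frac12$,
\begin{equation}\label{eq:M}
M\geq2,\qquad(1+\delta/3)^{M-1}\geq2uM/\eta .
\end{equation}
Suppose that $\mathcal{A}$ depends on the finite set $\Lambda$. Classify the trajectories meeting $\Lambda$ by their trace on $\Lambda$, and split the $\nu$-mass of each class into many equal parts. We obtain finitely many sets $T_i\subseteq\Lambda$ and small masses $\nu_i$ such that, at any level $s$, the set $\I^s\cap\Lambda$ has the law of a union in which each $T_i$ is included independently with probability $1-e^{-s\nu_i}$.

Let $Y_i$, $X_i$, $Z_i$ be independent inclusion indicators at the levels $u$, $u'$, $\eta$, with means $p_i$, $p_i'$, $q_i$. If the masses are small enough, then
\begin{equation}\label{eq:means}
p_i\leq\tfrac12,\qquad p_i'\geq(1+\delta)p_i,\qquad q_i\geq\tfrac{\eta}{2u}\,p_i .
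\end{equation}
Write $\mathbb{G}_Xh=\exp(\EE_X\ln h)$ for the geometric mean over $X$. We claim that every positive increasing function $f$ satisfies
\begin{equation}\label{eq:functional}
\mathbb{G}_X\,\EE_Z\big[f(X\vee Z)^M\big]\geq\big(\EE f(Y)\big)^M .
\end{equation}
This gives \eqref{eq:comparison} when we let $f$ decrease to the indicator of $\mathcal{A}$.

First consider a single coordinate and drop the index. We may assume that $f(0)=1$ and $f(1)=t\geq1$. Let $y=\EE f(Y)=1+p(t-1)$. If $t\leq1+\delta$, the left-hand side of \eqref{eq:functional} is at least $t^{Mp'}$, and
\[
p'\ln t\geq(1+\delta)p\,\frac{t-1}{t}\geq p(t-1)\geq\ln y .
\]
If $t>1+\delta$, then $t/y\geq2t/(1+t)\geq1+\delta/3$, so that
\[
y^M-1\leq Mp(t-1)y^{M-1}\stackrel{\eqref{eq:M}}{\leq}\frac{\eta p}{2u}(t-1)t^{M-1}\stackrel{\eqref{eq:means}}{\leq}q(t^M-1).
\]
As also $t\geq y$, we have $\EE_Z[f(x\vee Z)^M]\geq y^M$ for both $x=0$ and $x=1$.

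For the induction step, write $X=(X_1,X')$, and likewise for $Y$ and $Z$. The function $\bar f(\cdot)=\EE f(\cdot,Y')$ is positive and increasing. The geometric mean is a concave functional, so Jensen's inequality and the induction hypothesis give
\[
\mathbb{G}_{X'}\EE_{Z_1}\EE_{Z'}\big[f(X\vee Z)^M\big]\geq\EE_{Z_1}\mathbb{G}_{X'}\EE_{Z'}\big[f(X\vee Z)^M\big]\geq\EE_{Z_1}\big[\bar f(X_1\vee Z_1)^M\big].
\]
Applying $\mathbb{G}_{X_1}$ and the one-coordinate case, we obtain \eqref{eq:functional}.
\end{proof}

\section{Growth of vacant clusters}\label{sec:growth}

Let $\C^u(S,\ell)$ be the union of the components of $\V^u\cap B(S,\ell)$ that meet $S$.

\begin{proposition}\label{prop:growth}
Let $0<u<u_*$, $a\geq1$ and $0<\kappa\leq\frac12$. If $\ell$ is large enough, then for every $S$ such that $(S,\ell)$ is $a$-admissible,
\begin{equation}\label{eq:growthprop}
\PP\big[\,|\C^u(S,\ell)|\leq\ell^{1/2}|S|\,\big]\leq2\exp\big(-\ell^{-\kappa}|S|\big).
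\end{equation}
\end{proposition}

\begin{proof}
Throughout the proof $\ell$ is large, uniformly in $S$. Put $t=\ell^{-3\kappa/4}|S|$. We may assume $t\geq3$, since otherwise the right-hand side of \eqref{eq:growthprop} exceeds $1$. The event in \eqref{eq:growthprop} has the form $\{\I^u\in\mathcal{A}\}$, with $\mathcal{A}$ as in Proposition \ref{prop:comparison}.

Fix $u<u'<u''<u_*$. We obtain $\omega^{u'}$ by removing each trajectory of $\omega^{u''}$ with probability $\delta=1-u'/u''$. Define
\begin{gather*}
A=7\ln(D+1)+7u''+1,\qquad C_1=2+4\ln(D+1)+A\ln(1/\delta),\\
r=\Big\lceil\frac{\kappa\ln\ell}{5C_1}\Big\rceil,\qquad H=\ell^{\kappa/2}.
\end{gather*}
Fix an integer $J$, not depending on $\ell$, such that Lemma \ref{lem:paths} applies with $m=Jr$, and let $\lambda$ be the resulting measure. We have
\begin{equation}\label{eq:scales}
2(J+1)b_{4r}\leq e^{C_1r}\leq\ell^{\kappa/4}\leq H .
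\end{equation}
The \emph{checkpoints} of a sequence $\gamma$ are $y_i=\gamma_{ir}$, $0\leq i\leq J$. By \eqref{eq:congestion}, the sequences that have a given vertex among their checkpoints have $\lambda$-mass at most $J+1$.

Let $\Lambda=B(S,m+4r)$, so that $|\Lambda|\leq\ell^C|S|$. By admissibility, \eqref{eq:green} and \eqref{eq:nonamen}, every set $K$ with $|K|\leq\ell^C|S|$ has $\Gamma(K)=O(\ln^3\ell)$.

\medskip\noindent\emph{Step 1: a typical configuration.}
Call $y\in B(S,m)$ \emph{good} if the following hold.
\begin{enumerate}[(a)]\itemsep0pt
\item $B(y,r)$ meets an infinite cluster of $\V^{u''}$.
\item Every path of length at most $3r$ in $B(y,4r)$ meets at most $Ar$ trajectories of $\omega^{u''}$.
\item Every $w\in\omega^{u''}$ that meets $B(y,4r)$ has $N_\Lambda(w)\leq e^r$.
\end{enumerate}
A sequence is good if all its checkpoints are good. Let $\mathcal{G}$ be the event that the sequences which are not good have $\lambda$-mass at most $|S|/10$. We claim that
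\begin{equation}\label{eq:typical}
\PP[\mathcal{G}]\geq3/4 .
\end{equation}
The probability that (a) fails tends to $0$ by \eqref{eq:input}. The number of trajectories meeting a path as in (b) is Poisson with mean at most $4u''r$, so (b) fails with probability at most $(D+1)^{7r}e^{7u''r-Ar}=e^{-r}$. By Markov's inequality, with probability at least $7/8$ conditions (a) and (b) exclude sequences of mass at most $|S|/20$.

Next apply Lemma \ref{lem:visits} with $K=\Lambda$ and $\Delta=e^r$, and recall that $t\geq3$. With probability at least $7/8$, the trajectories with $N_\Lambda>e^r$ cover at most $|S|/(20H)$ vertices of $\Lambda$. In that case (c) excludes mass at most $(J+1)b_{4r}|S|/(20H)\leq|S|/20$. This proves \eqref{eq:typical}.

In Steps 2--4 we fix a realization of $\omega^{u''}$ in $\mathcal{G}$.

\medskip\noindent\emph{Step 2: cutting the infinite clusters into pieces.}
For each good $y$ choose a vertex $z(y)\in B(y,r)$ in an infinite cluster of $\V^{u''}$. For a good sequence put $z_i=z(y_i)$ and $z_{-1}=\gamma_0\in S$. For $0\leq i\leq J$ let the \emph{tunnel} $\pi_i$ be a geodesic from $z_{i-1}$ to $z_i$. It has length at most $3r$ and lies in $B(y_i,4r)$. Define two measures on $V$ by
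\[
\tau(z)=\sum_{i=0}^J\lambda[\gamma\text{ is good},\ z_i=z],\qquad\mu(z)=\frac{\tau(z)}{H}+\ell^{-3/4}.
\]
Then $\tau(V)\leq(J+1)|S|$ and $\tau(z)\leq(J+1)b_r$. In particular $\mu(z)\leq1$ by \eqref{eq:scales}.

The support of $\tau$ can be covered by disjoint connected subsets of $\V^{u''}$, each of $\mu$-mass between $1$ and $D+2$. To see this, take an infinite cluster meeting the support. Choose in it a finite rooted tree of mass at least $1$ that contains all its support points. Cut off a minimal subtree of descendants with mass at least $1$; this subtree has mass at most $D+1$. Repeat until the remainder has mass less than $1$, and attach the remainder to the last subtree.

We keep the sets with positive $\tau$-mass and call them \emph{pieces}. Each piece meets $\Lambda$, has at most $(D+2)\ell^{3/4}$ vertices and has $\tau$-mass at most $(D+2)H$. So there are at most $|\Lambda|$ pieces, and the union $W$ of $\Lambda$ and all the pieces satisfies
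\[
W\subseteq B(S,\ell),\qquad|W|\leq\ell^{C_2}|S|
\]
with a deterministic constant $C_2$.

\medskip\noindent\emph{Step 3: a sparse cloud does little damage.}
Let $\eta=\ell^{-C_2-1}$, let $\widetilde{\I}^\eta$ be independent of everything else, and put $O=\widetilde{\I}^\eta\cap W$. By Lemma \ref{lem:visits} with $\Delta=0$, the bound
\begin{equation}\label{eq:damage}
|O|\leq\frac{|S|}{20(D+2)H}
\end{equation}
fails with probability at most $\exp(|S|/\ell-c|S|/(H\ln^3\ell))\leq e^{-2t}$.

Fix $O$ satisfying \eqref{eq:damage}. Call a piece \emph{intact} if it avoids $O$. Call a good sequence intact if $z_0,\dots,z_J$ lie in intact pieces and no checkpoint is within distance $4r$ of $O$. Each of these two requirements excludes $\lambda$-mass at most $|S|/20$. Hence the intact sequences have mass at least $\frac{8}{10}|S|$.

\medskip\noindent\emph{Step 4: opening tunnels.}
Call $U$ a \emph{candidate} if it is a union of intact pieces and $|U|\leq\ell^{1/2}|S|$. A candidate consists of at most $\mu(U)\leq(J+2)|S|/H$ pieces. By \eqref{eq:binom} there are at most $\exp(C|S|\ell^{-\kappa/2}\ln\ell)$ candidates.

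Fix a candidate $U$. Since $|B(U,r)|\leq\ell|S|$, \eqref{eq:escape} shows that the intact sequences with $z_J\notin U$ have mass at least $|S|/2$. For each of them take the least $i\geq0$ with $z_i\notin U$, and call $\pi_i$ an \emph{exit} of $U$. An exit avoids $O$ and joins $S\cup U$ to an intact piece outside $U$.

The corresponding checkpoints $y_i$ take at least $|S|/(2J+2)$ distinct values. Keep one exit for each value. By (b) and (c), each of these exits shares a trajectory with at most $Are^rb_{4r}$ others. So we can greedily select exits that meet pairwise disjoint sets of trajectories. They are contained in $\V^{u'}$ independently, each with probability at least $\delta^{Ar}$. The probability that no exit of $U$ lies in $\V^{u'}$ is therefore at most
\[
\exp\Big(-\frac{\delta^{Ar}|S|}{(2J+2)(1+Are^rb_{4r})}\Big)\leq\exp\big(-e^{-C_1r}|S|\big)\stackrel{\eqref{eq:scales}}{\leq}\exp\big(-\ell^{-\kappa/4}|S|\big).
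\]
Summing over $U$, we see that every candidate has an exit in $\V^{u'}$, except with probability at most $e^{-2t}$.

Now suppose that $\I^{u'}\cup\widetilde{\I}^\eta\in\mathcal{A}$. Let $U$ be the union of the intact pieces that are joined to $S$ in $(\V^{u'}\setminus\widetilde{\I}^\eta)\cap B(S,\ell)$. Then $U$ is a candidate, and none of its exits lies in $\V^{u'}$. We conclude that
\begin{equation}\label{eq:quenched}
\PP\big[\,\I^{u'}\cup\widetilde{\I}^\eta\in\mathcal{A}\ \big|\ \omega^{u''}\big]\leq2e^{-2t}\qquad\text{on }\mathcal{G}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Let $\psi=\PP[\I^{u'}\cup\widetilde{\I}^\eta\in\mathcal{A}\mid\I^{u'}]$. As $\widetilde{\I}^\eta$ is independent of $(\omega^{u'},\omega^{u''})$, \eqref{eq:quenched} gives $\EE[\psi\mathbf{1}_{\mathcal{G}}]\leq2e^{-2t}$. With \eqref{eq:typical} we get $\PP[\psi>e^{-t}]\leq\frac14+2e^{-t}\leq\frac12$, hence $\EE[\ln\psi]\leq-t/2$. Proposition \ref{prop:comparison} now yields
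\[
\PP[\I^u\in\mathcal{A}]\leq\exp\big(-t/(C\ln\ell)\big)\leq\exp\big(-\ell^{-\kappa}|S|\big).\qedhere
\]
\end{proof}

\section{Renormalization}\label{sec:renorm}

\begin{proposition}\label{prop:renorm}
Let $0<u<u_*$ and $a\geq16$. If $\ell_0$ is large enough, $(S,\ell_0)$ is $a$-admissible and $|S|\geq\ell_0^8$, then
\[
\PP[\,S\nleftrightarrow\infty\text{ in }\V^u\,]\leq\exp\big(-\ell_0^{-8}|S|\big).
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
For non-empty $S$ the probability in \eqref{eq:main} is at most $\PP[|\C^u|<\infty]<1$, so we only need to treat large sets. Taking $\ell_0=|S|^{1/a}$ with $a\geq16\vee8/\varepsilon$ gives \eqref{eq:main}. If $G$ is nonamenable, every pair is admissible and we take $\ell_0$ to be a large constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:renorm}]
Fix $v\in(u,u_*)$ and define $\delta$ by $(1-\delta)^{128}=u/v$. There are $128$ colours, indexed by the residues modulo $128$. Each trajectory of $\omega^v$ receives each colour independently with probability $\delta$, and the trajectories with no colour form $\omega^u$. In this proof, ``trajectory'' refers to $\omega^v$. Define the scales
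\begin{equation}\label{eq:ellj}
\ell_{j+1}=\ell_j^{129/128},\qquad n_j=|S|(\ell_j/\ell_0)^{16},\qquad j\geq0 .
\end{equation}
Then $n_{j+1}=n_j\ell_j^{1/8}$ and $n_j\geq\ell_j^8$. If $G$ is amenable, then also $n_j\leq\ell_j^a$. Since $(129/128)^{128}\geq2$, we have
\begin{equation}\label{eq:past}
n_{j-128}\leq n_j\ell_j^{-8},\qquad j\geq128.
\end{equation}

Starting from $K_0=S$, we try to construct sets $K_j$ such that
\begin{equation}\label{eq:invariant}
\begin{array}{c}
S\subseteq K_j\subseteq B(S,\ell_j),\qquad|K_j|\geq n_j,\\[2pt]
\text{every vertex of $K_j\setminus S$ is joined to $S$ by a path in $K_j\cap\V^u$.}
\end{array}
\end{equation}
If this succeeds for all $j$, then $S$ meets an infinite cluster of $\V^u$. The process $\omega^v$ is known from the start. Round $j$ produces $K_{j+1}$ from $K_j$. In it we inspect at most $n_j$ trajectories, and only to see whether they have colour $j$.

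We describe round $j$, writing $\ell=\ell_j$, $n=n_j$ and $\Lambda=B(S,3\ell)$. Let
\[
r=\lceil\sigma\ln\ell\rceil,\qquad q=\lfloor n/b_{4r}\rfloor .
\]
A constant $A=A(G,v)$ is specified in Step 2. Given $A$, we fix $\sigma\in(0,1/c_0]$ so small that for large $\ell$
\begin{equation}\label{eq:sigma}
4b_{4r}\,\delta^{-Ar}\leq\ell^{1/8}.
\end{equation}
In particular $q\geq n/(2b_{4r})\geq n\ell^{-1/8}$ and $Ar\leq b_r\leq\ell^{1/8}$.

\medskip\noindent\emph{Step 1: skeletons.}
Fix a maximal subset $X_0$ of $S$ with pairwise distances greater than $4r$. If $|X_0|\geq q$, fix one $q$-element subset of $X_0$ and declare it to be the only \emph{skeleton}. Otherwise, a skeleton is any $q$-element set obtained from $X_0$ by repeatedly adding a vertex at distance exactly $4r+1$ from the current set. By Lemma \ref{lem:count} there are at most $(eb_{4r+1})^q$ skeletons.

The set $K_j$ contains a skeleton. Indeed, let $X\supseteq X_0$ have fewer than $q$ points. Then $B(X,4r)$ contains $S$ but not $K_j$. By \eqref{eq:invariant}, some vertex of $K_j$ is at distance exactly $4r+1$ from $X$.

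\medskip\noindent\emph{Step 2: properties of $\omega^v$.}
For all $x\in V$ and $z\in B(x,r)$ fix a geodesic $\pi_{x,z}$ from $x$ to $z$. Call $x$ \emph{light} if each $\pi_{x,z}$ meets at most $Ar$ trajectories. Call a trajectory \emph{long} if $N_\Lambda>\ell^5$. We consider three events.
\begin{enumerate}\itemsep0pt
\item[(E1)] Every skeleton has at least $q/2$ light points.
\item[(E2)] For every skeleton $X$, every $X'\subseteq X$ with $|X'|\geq q/2$ and every $Z\subseteq B(X',r)$ with $|Z|\leq2q$, we have $|\C^v(B(X',r)\setminus Z,\ell)|>\ell^{1/2}qb_r/4$.
\item[(E3)] The long trajectories cover at most $q/(2b_r)$ vertices of $\Lambda$.
\end{enumerate}

If (E1) fails, there is a union $U$ of geodesics $\pi_{x,z}$, issued from distinct points of a skeleton, with $\sum_wN_U(w)\geq Arq/2$. There are at most $(eb_{4r+1})^q(b_r+1)^q\leq e^{C_3rq}$ such unions, with $C_3=C_3(D)$, and each has $|U|\leq2rq$. For large $\ell$ we have $\Gamma(U)\leq\Gamma_0$, where $\Gamma_0$ depends only on $G$. This follows from \eqref{eq:nonamen} if $G$ is nonamenable, and otherwise from Lemma \ref{lem:sparse} and $qb_{2r}\leq\ell^a$. We choose $A=12\Gamma_0(C_3+2v+1)$. By Lemma \ref{lem:visits} with $\Delta=0$, (E1) fails with probability at most
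\[
\exp\big(C_3rq+2vrq-Arq/(12\Gamma_0)\big)\leq e^{-q}.
\]

In (E2) there are at most $e^{Crq}$ triples $(X,X',Z)$ by \eqref{eq:binom}, and each set $B(X',r)\setminus Z$ has between $qb_r/4$ and $n$ elements. So Proposition \ref{prop:growth} applies at level $v$. We take $\kappa=c_0\sigma/2$, so that $b_r\geq\ell^{2\kappa}$ by \eqref{eq:growth}. Then (E2) fails with probability at most $2\exp(Crq-q\ell^\kappa/4)\leq e^{-q}$.

Finally $|\Lambda|\leq|S|(D+1)^{3\ell}$, hence $\Gamma(\Lambda)\leq C\ell^3$ by admissibility. By Lemma \ref{lem:visits} and $q/b_r\geq n\ell^{-1/4}$, (E3) fails with probability at most
\[
\exp\big(vn(D+1)^{3\ell}e^{-c\ell^2}-cn\ell^{-13/4}\big)\leq\exp(-n\ell^{-4}).
\]

From now on assume (E1)--(E3). Take a skeleton in $K_j$ and let $X'$ be the set of its light points. Each $z\in B(X',r)$ lies in $B(x,r)$ for a unique $x\in X'$, and we call $\pi_{x,z}$ the \emph{tunnel} of $z$. Every vertex lies on at most $b_r$ tunnels.

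\medskip\noindent\emph{Step 3: choosing tunnels.}
Call $z\in B(X',r)$ \emph{spoiled} if its tunnel meets a long trajectory, or a trajectory already inspected for colour $j$. Such inspections took place in rounds $i\leq j-128$. By \eqref{eq:past} they concern at most $2n\ell^{-8}$ trajectories. Those among them that are not long cover at most $2n\ell^{-3}\leq q/(2b_r)$ vertices of $\Lambda$. Together with (E3), this shows that at most $q$ vertices are spoiled.

Let $s=\lceil\ell^{1/4}\rceil$. We claim that there are distinct unspoiled $z_1,\dots,z_q\in B(X',r)$ and disjoint sets $F_1,\dots,F_q$ of size $s$ such that $F_i$ is contained in the component of $z_i$ in $\V^v\cap\Lambda$.

Choose them greedily, and suppose that we get stuck before step $q$ is completed. Let $Z$ consist of the spoiled vertices and the vertices $z_i$ chosen so far, so that $|Z|\leq2q$. The component of any vertex of $B(X',r)\setminus Z$ has fewer than $s$ vertices outside the chosen sets $F_i$. Since $B(X',r+\ell)\subseteq\Lambda$, we get
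\[
|\C^v(B(X',r)\setminus Z,\ell)|\leq qs+qb_rs\leq\ell^{1/2}qb_r/4,
\]
which contradicts (E2).

\medskip\noindent\emph{Step 4: opening tunnels.}
We inspect the trajectories that meet the tunnels of $z_1,\dots,z_q$. There are at most $Arq\leq n$ of them. Let $I_i$ be the indicator that all trajectories meeting the tunnel of $z_i$ have colour $j$. If $I_i=1$, this tunnel lies in $\V^u$.

Condition on $\omega^v$ and on the earlier rounds. Since no $z_i$ is spoiled, the inspected colours are fresh, and $\EE[I_i]\geq p:=\delta^{Ar}$. Each tunnel shares a trajectory with at most $Ar\ell^5b_r$ others. So the indices can be split into $\chi\leq\ell^6$ classes, within each of which the $I_i$ are independent. As in \cite{Ja}, H\"older's inequality over the classes gives
\[
\EE\Big[\exp\Big(-\frac1\chi\sum_{i=1}^qI_i\Big)\Big]\leq\exp\Big(-(1-e^{-1})\frac{pq}{\chi}\Big).
\]
By \eqref{eq:sigma} we have $pq/2\geq n\ell^{-1/8}$. By Markov's inequality,
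\[
\PP\Big[\sum_{i=1}^qI_i<n\ell^{-1/8}\Big]\leq\exp\Big(-\frac{pq}{8\chi}\Big)\leq\exp(-n\ell^{-7}).
\]

Let $K_{j+1}$ consist of $K_j$ and, for each $i$ with $I_i=1$, the tunnel of $z_i$ and the component of $z_i$ in $\V^v\cap\Lambda$. Then $K_{j+1}\subseteq\Lambda\subseteq B(S,\ell_{j+1})$. If $\sum_iI_i\geq n\ell^{-1/8}$, then $|K_{j+1}|\geq sn\ell^{-1/8}\geq n_{j+1}$, so \eqref{eq:invariant} holds for $j+1$.

\medskip
Altogether, round $j$ is the first to fail with probability at most $4\exp(-n_j\ell_j^{-7})$. By \eqref{eq:ellj} we have $n_j\ell_j^{-7}=|S|\ell_0^{-7}(\ell_j/\ell_0)^9\geq2^j|S|\ell_0^{-7}$, and $|S|\ell_0^{-7}\geq\ell_0$. Therefore
\[
\PP[\,S\nleftrightarrow\infty\text{ in }\V^u\,]\leq8\exp\big(-\ell_0^{-7}|S|\big)\leq\exp\big(-\ell_0^{-8}|S|\big).\qedhere
\]
\end{proof}

\section{Large clusters on nonamenable graphs}\label{sec:tail}

In this section $G$ is nonamenable, and we fix $h\in(0,1]$ such that $|\partial K|\geq h|K|$ for all finite $K$. In Theorem \ref{thm:tail} we may assume $v<u_*$ by monotonicity. Fix $u'\in(u,v)$.

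We want to join a large cluster to infinity by many independent tunnels. The danger is that the cluster is thin and is enclosed by a few long trajectories. So we first show that a large cluster of $\V^v$ becomes thick in $\V^{u'}$.

For integers $m\geq1$ and $q\geq2$, let $\mathcal{X}_{m,q}$ be the family of $q$-element sets built from $\{o\}$ by repeatedly adding a vertex within distance $2m+1$ of the current set. By Lemma \ref{lem:count},
\begin{equation}\label{eq:Xcount}
|\mathcal{X}_{m,q}|\leq(eb_{2m+1})^q\leq e^{C_4mq},\qquad C_4=C_4(D).
\end{equation}

\begin{lemma}\label{lem:thick}
For every $M\in\mathbb{N}$ there exists $m$ such that for all $q\geq2$ the following holds with probability at least $1-e^{-q}$. If $|\C^v|\geq qb_{2m}$, then there are $X\in\mathcal{X}_{m,q}$ and a connected set $K$ with
\[
o\in K\subseteq\V^{u'}\cap B(X,2m+1),\qquad|K|\geq Mmq .
\]
\end{lemma}

\begin{proof}
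Write $\I^v=\I^{u'}\cup\widetilde{\I}$, where $\widetilde{\I}$ is an independent interlacement at level $v-u'$. On any finite set $F$, the set $\widetilde{\I}$ stochastically dominates an i.i.d.\ subset of density $p=1-e^{-(v-u')/\Gamma_*}$. Indeed, by \eqref{eq:nonamen} the trajectories meeting any $F'\subseteq F$ have $\nu$-mass at least $|F'|/\Gamma_*$. By the max-flow min-cut theorem, the mass of each trace on $F$ can be split among the vertices of that trace so that every vertex of $F$ receives at least $1/\Gamma_*$. Assigning trajectories to vertices at random in these proportions produces independent Poisson counts.

Condition on $\V^{u'}\ni o$, and let $d'$ be the graph distance within $\V^{u'}$. Call $X$ a \emph{net} if $|X|=q$ and $X$ is built from $\{o\}$ by repeatedly adding a vertex at $d'$-distance exactly $2m+1$ from the current set. Every net belongs to $\mathcal{X}_{m,q}$, and $K(X)=\{y:d'(y,X)\leq2m+1\}$ is connected. If $|\C^v|\geq qb_{2m}$, then a greedy choice gives a net contained in $\C^v$. So it suffices to bound the probability that $\C^v$ contains a net with $|K(X)|\leq Mmq$.

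By Lemma \ref{lem:count} there are at most $(eMm)^q$ such nets. Fix one. The $mq$ spheres $\{y:d'(x,y)=i\}$, for $x\in X$ and $1\leq i\leq m$, are disjoint subsets of $K(X)$. Hence at least half of them have at most $2M$ vertices. If $X\subseteq\C^v$, then each $x\in X$ is joined in $\V^v$ to another point of $X$, so none of the spheres is covered by $\widetilde{\I}$. The total probability is thus at most $(eMm)^q(1-p^{2M})^{mq/2}$, which is at most $e^{-q}$ if $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $C_5=6\Gamma_*(C_4+2)$ and $M=\lceil2C_5/h\rceil$. Take $m$ from Lemma \ref{lem:thick} and put $q=\lfloor n/b_{2m}\rfloor$. Since $\PP[|\C^u|<\infty]<1$, we may assume that $n$ is large.

Consider triples $(K,O,Z)$ in which $K\ni o$ is connected with $k=|K|\geq q$, and
\[
O\subseteq B(K,L)\setminus K,\quad|O|\leq hk/2,\qquad Z\subseteq B(K,L),\quad|Z|\leq k .
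\]
For given $k$ there are at most $e^{CLk}$ triples, by Lemma \ref{lem:count} and \eqref{eq:binom}. Let $K_i$ be the set of vertices that can be reached from $K$ in at most $i$ steps while avoiding $O$. Then $|K_{i+1}|\geq(1+h)|K_i|-|O|\geq(1+h/2)|K_i|$. By Theorem \ref{thm:main},
\[
\PP[\,K_L\setminus Z\nleftrightarrow\infty\text{ in }\V^{u'}\,]\leq\exp\big(-c\,((1+h/2)^L-1)\,k\big).
\]
The constants $c$ and $C$ here do not depend on $L$. So we can fix $L$ such that, with probability at least $1-2e^{-q}$,
\begin{equation}\label{eq:many}
\text{for all such $K,O$, at least $q$ vertices of $K_L$ lie in infinite clusters of $\V^{u'}$.}
\end{equation}

For $X\in\mathcal{X}_{m,q}$ let $\Lambda(X)=B(X,2m+1+L)$. Fix $\Delta$ so large that $u'b_{2m+1+L}\,e^{-\Delta/(6\Gamma_*)}\leq1$. By Lemma \ref{lem:visits} and \eqref{eq:Xcount} there is a constant $C_6$ such that, with probability at least $1-2e^{-q}$, all $X\in\mathcal{X}_{m,q}$ satisfy
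\begin{equation}\label{eq:short}
\sum_{w\in\omega^{u'}}N_{\Lambda(X)}(w)\mathbf{1}[N_{\Lambda(X)}(w)>\Delta]\leq C_5mq,\qquad\sum_{w\in\omega^{u'}}N_{\Lambda(X)}(w)\leq C_6q .
\end{equation}

Assume $|\C^v|\geq n$, \eqref{eq:many}, \eqref{eq:short} and the conclusion of Lemma \ref{lem:thick}, which provides $X$ and $K$. Let $O$ be the set of vertices of $B(K,L)$ visited by trajectories of $\omega^{u'}$ with $N_{\Lambda(X)}>\Delta$. Then $O\cap K=\emptyset$ and $|O|\leq C_5mq\leq h|K|/2$. By \eqref{eq:many} there are $q$ paths of length at most $L$ that avoid $O$ and join $K$ to distinct vertices of infinite clusters of $\V^{u'}$.

Every vertex lies on at most $b_L$ of these paths. By the second bound in \eqref{eq:short}, at least half of the paths meet at most $2C_6b_L$ trajectories. Each of those trajectories meets at most $\Delta b_L$ paths. So we can select $cq$ paths that meet pairwise disjoint sets of at most $2C_6b_L$ trajectories.

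Given $\omega^{u'}$ and $\omega^v$, the selected paths lie in $\V^u$ independently, each with probability at least $(1-u/u')^{2C_6b_L}$. If one of them does, then $\C^u$ is infinite. Hence the probability in Theorem \ref{thm:tail} is at most $5e^{-q}+e^{-cq}$, which completes the proof.
\end{proof}

\end{document}
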